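\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Nonlinear pump-leak systems]{Global stability for nonlinear pump-leak systems arising from cell volume control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pump-leak equations describe how an animal cell controls its volume by ion transport. Their large time behaviour is known for linear channel currents and a constant pump rate. For nonlinear currents, such as those of Goldman, Hodgkin and Katz, stability was known locally and for weak pumps.
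In the first part of the paper, we treat the classical sodium-potassium-chloride model with general monotone laws for the channels, the pump and the water flux, assuming that the mean valence $z$ of the trapped solutes satisfies $|z|\le1$. Either a unique steady state attracts every solution exponentially fast, or the volume of every solution tends to infinity, and an explicit inequality decides which. Uniqueness and local stability are proven for any number of monovalent ions.
The second part shows that the range $|z|\le 1$ is sharp. In particular, for every $z<-1$ there are Goldman--Hodgkin--Katz systems with three steady states, and monotone systems with periodic solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

The quantitative theory of cell volume control began with Tosteson and Hoffman \cite{TH60}. An animal cell holds solutes which cannot cross its membrane and which draw in water. The cell counters this by pumping sodium out, while ions leak back through channels. The resulting \emph{pump-leak equations} are a standard model of physiology, see \cite{Jak80,Arm03,KS09} and the review \cite{KB19}. The basic mathematical question is whether the mechanism works: if a steady state exists, does every solution approach it? We study this question for nonlinear transport laws, with no restriction on the pump strength or on the initial state.

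\medskip
Consider $N\ge3$ permeant ions with valences $z_i\in\{-1,1\}$. The first three are Na$^+$, K$^+$ and Cl$^-$, so that $z_1=z_2=1$ and $z_3=-1$. The classical model is the case $N=3$. The cell lies in a bath with fixed concentrations $c_i^e>0$, satisfying $\sum_iz_ic_i^e=0$, and with osmolarity $\Pi^e:=\sum_ic_i^e$. It contains an amount $A>0$ of trapped solutes of mean valence $z\in\R$. The interior concentrations $c_i>0$, the volume $v>0$ and the membrane potential $\phi$, measured in units of the thermal voltage, solve
\begin{equation}\label{PL}
\begin{cases}
\frac{d}{dt}(vc_1)=-j_1(c_1,\phi)-3p(c_1),\\[1mm]
\frac{d}{dt}(vc_2)=-j_2(c_2,\phi)+2p(c_1),\\[1mm]
\frac{d}{dt}(vc_i)=-j_i(c_i,\phi),\qquad 3\le i\le N,\\[1mm]
\frac{d}{dt}v=W\bigl(\sum_ic_i+A/v\bigr),\\[1mm]
0=\sum_iz_ic_i+zA/v.
\end{cases}
\end{equation}
Here $j_i$ is the outward channel flux, $p$ is the rate of the Na/K pump and $W$ is the inward water flux. The last equation expresses electroneutrality and determines $\phi$. Initial data $c(0)$, $v(0)$ are always assumed to be positive and electroneutral.

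\begin{definition}[Monotone pump-leak systems]\label{def:mon}\hfill\\
System \eqref{PL} is called \emph{monotone} if $j_i$, $p$ and $W$ are of class $C^2$ for positive concentrations and satisfy the following.
\begin{itemize}
\item[(A1)] $\partial_cj_i>0$, $z_i\partial_\phi j_i>0$, and $j_i$ vanishes on the Nernst curve $c=c_i^ee^{-z_i\phi}$. Moreover, $j_i\to+\infty$ as $c\to\infty$, and $j_i\to\pm\infty$ as $z_i\phi\to\pm\infty$, the other variable being fixed.
\item[(A2)] $p\ge0$, $p'\ge0$, and $\lim_{c\to0}\bigl(j_1(c,\phi)+3p(c)\bigr)\in[-\infty,0)$ for every $\phi$.
\item[(A3)] $W'>0$ and $W(\Pi^e)=0$.
\end{itemize}
\end{definition}

The two standard channel laws satisfy (A1). They are the linear law
\begin{equation}\label{Ohm}
j_i=g_i\Bigl(\log\frac{c_i}{c_i^e}+z_i\phi\Bigr),\qquad g_i>0,
\end{equation}
and the Goldman--Hodgkin--Katz (GHK) law \cite{Gol43,HK49}
\begin{equation}\label{GHK}
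j_i=P_i\bigl(B(-z_i\phi)\,c_i-B(z_i\phi)\,c_i^e\bigr),\qquad B(s)=\frac{s}{e^s-1},\qquad P_i>0.
\end{equation}
The last condition in (A2) prevents the pump from exhausting the sodium. It holds whenever $p(0+)=0$, for instance for power laws and Hill functions. Under \eqref{Ohm} it holds for every nondecreasing pump, including constant ones.

\medskip
The main rigorous results on \eqref{PL} are due to Mori \cite{Mor12}. For linear currents and a constant pump, he used the free energy as a Lyapunov functional to prove a \emph{dichotomy}: either there is a unique steady state and it is globally asymptotically stable, or there is none and $v(t)\to\infty$. For general currents, he obtained a locally stable steady state when the pump is sufficiently weak. This leaves open whether the dichotomy holds for the GHK law, or for a pump which responds to the sodium concentration. The obstacle is that the pump drives the cell away from thermodynamic equilibrium. Under \eqref{Ohm}, a constant pump can be absorbed into a shift of the chemical potentials, but this is not possible in general.

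\medskip
{\bf The first part of this paper} proves the dichotomy for the classical model when $|z|\le1$. To state it, let $\bar c_1,\bar c_2>0$ be the unique solution (see Lemma \ref{lem:steady}) of
\[
j_1(\bar c_1,0)=-3p(\bar c_1),\qquad j_2(\bar c_2,0)=2p(\bar c_1),
\]
and set
\begin{equation}\label{Delta}
\Delta:=c_1^e+c_2^e-\bar c_1-\bar c_2.
\end{equation}
Thus $\Delta$ is the deficit of cations which the pump would maintain at zero voltage.

\begin{theorem}[Global convergence or unbounded swelling]\label{thm:global}\hfill\\
Let \eqref{PL} be monotone, with $N=3$ and $|z|\le1$. Then every initial datum gives a unique global solution, along which the $c_i$ are bounded above and below by positive constants.
\begin{itemize}
\item[(i)] If $\Delta>0$, there is exactly one steady state $(c^*,\phi^*,v^*)$, and it is globally asymptotically stable. There is $\lambda>0$ such that every solution satisfies
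\[
|c(t)-c^*|+|\phi(t)-\phi^*|+|v(t)-v^*|\le Ce^{-\lambda t}\qquad\text{for all } t\ge0,
\]
with $C$ depending on the initial datum.
\item[(ii)] If $\Delta\le0$, there is no steady state, and $v(t)\to\infty$ for every solution. If $\Delta<0$, then moreover $c(t)\to c^\sharp$ and $v(t)/t\to w^\sharp>0$, where $c^\sharp$ and $w^\sharp$ do not depend on the initial datum.
\end{itemize}
\end{theorem}

For the GHK law, $\Delta=p(\bar c_1)(3/P_1-2/P_2)$. The alternative is therefore independent of the pump strength.

\begin{corollary}[The GHK model]\label{cor:GHK}\hfill\\
Let $N=3$ and $|z|\le1$. Let the channels obey \eqref{GHK}, let $p>0$ be of class $C^2$ and nondecreasing with $p(0+)=0$, and assume {\rm(A3)}. If $2P_1<3P_2$, all solutions converge exponentially to the unique steady state. Otherwise, the volume of every solution tends to infinity.
\end{corollary}

\begin{remark}
Commonly used values of the valence are $z=-1$, see \cite{KB19}, and $z=-0.85$, see \cite{Dus18}. Both are covered.

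A constant pump combined with \eqref{GHK} violates (A2), and $c_1$ may then reach zero. Cutting off $p$ near $c_1=0$ shows that the conclusion of Corollary \ref{cor:GHK} still holds for every solution along which $c_1$ stays away from zero.
\end{remark}

The proof of Theorem \ref{thm:global} works with the concentrations $(c,A/v)$, for which unbounded swelling means approaching the boundary of the state space. The condition $|z|\le1$ says exactly that, in an electroneutral cell, no permeant ion can account for more than half of the osmolarity. We show that this makes the flow contract areas, up to a factor $v^2$, in a norm which depends only on $z$. The contraction yields a Lyapunov functional which replaces the free energy, and it also controls the dynamics on the boundary.

The local theory holds for any number of ions.

\begin{theorem}[Uniqueness and local stability for any pump strength]\label{thm:local}\hfill\\
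Let \eqref{PL} be monotone, with $N\ge3$ and $|z|\le1$. A steady state exists if and only if $\Delta>0$. It is then unique, and all eigenvalues of its linearisation have negative real part.
\end{theorem}

\medskip
{\bf The second part of this paper} shows that the dichotomy fails for every other value of $z$.

\begin{theorem}[Multiple steady states and oscillations]\label{thm:sharp}\hfill\\
Let $N=3$. For suitable bath concentrations, the following systems exist.
\begin{itemize}
\item[(i)] For every $z<-1$, a monotone system with GHK channels and a Hill pump which has at least three steady states.
\item[(ii)] For every $z<-1$, a monotone system with a constant pump and a linear water law which has a nonconstant periodic solution.
\item[(iii)] For every $z>1$, a monotone system with at least two steady states.
\end{itemize}
\end{theorem}

Hence Mori's dichotomy holds for all monotone three-ion systems of valence $z$ if and only if $|z|\le1$.

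\begin{remark}
The examples for $z<-1$ describe cells loaded with sodium, and we do not claim that their parameters are physiological. We do not know whether the steady state of Theorem \ref{thm:local} is globally stable for $N\ge4$. Multivalent permeant ions are not treated here, whereas the linear theory of \cite{Mor12} allows all valences.
\end{remark}

\medskip
Our results relate to earlier work as follows.
\begin{itemize}
\item[(i)] As far as we know, Theorem \ref{thm:global} is the first global stability result for the full system \eqref{PL} with nonlinear currents or with a sodium-dependent pump of arbitrary strength. For monovalent ions and $|z|\le 1$, Theorem \ref{thm:local} removes the smallness of the pump from the local result of \cite{Mor12}. Steady states for linear currents were computed in \cite{KS09}, and in \cite{AK24} for models with cotransporters. Conditions for their existence and uniqueness in models with cotransporters are given in \cite{ODGM25}. A two-compartment model with linear currents is studied in \cite{TKA26}.

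\item[(ii)] That contraction of areas forces convergence to equilibria is a principle due to Smith \cite{Smi86} and Li and Muldowney \cite{LM95,LM96}. We prove the version that we need directly, because our estimate degenerates as $v\to\infty$. Polyhedral area norms, adapted to a splitting of the Jacobian into rank-one matrices, were used for reaction networks by Angeli, Al-Radhawi and Sontag \cite{AAS22}. The new ingredient here is the norm \eqref{norm}, which is compatible with ion transport and osmotic dilution at the same time. The upper bounds on concentrations use the classical $\ell^1$ contraction of compartmental systems \cite{MKO78}.
\end{itemize}

\medskip
\noindent{\bf Outline:} Section \ref{sec:small} reduces \eqref{PL} to an ODE and proves Theorems \ref{thm:local} and \ref{thm:global}. Section \ref{sec:large} constructs the examples of Theorem \ref{thm:sharp}. Two auxiliary lemmas are proven in the Appendix.

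\medskip
\noindent{\bf Notations:}
\begin{itemize}
\item We write $f_i(c,\phi)$ for the right hand side of the equation for $vc_i$ in \eqref{PL}, and
\[
\lambda_i:=\partial_cj_i>0,\qquad b_i:=z_i\partial_\phi j_i>0,\qquad b:=\textstyle\sum_ib_i.
\]
\item For a vector $c$, we set $c_\pm:=\sum_{z_i=\pm1}c_i$. For $y=(c,x)\in\R^{N+1}$, we set $\Pi(y):=c_++c_-+x$.
\item The vectors $\mathbf e_i$ form the standard basis, and $|\xi\wedge\tilde\xi|$ is the Euclidean area of the parallelogram spanned by $\xi$ and $\tilde\xi$.
\end{itemize}

\section{Pump-leak systems with $|z|\le1$}\label{sec:small}

\subsection{Reduction to an ODE and steady states}\hfill\\
In this subsection, $N\ge3$ and $z\in\R$ are arbitrary. For electroneutral initial data, the last equation of \eqref{PL} is equivalent to
\[
I(c,\phi):=\sum_iz_if_i(c,\phi)=-\sum_iz_ij_i(c_i,\phi)-p(c_1)=0.
\]
By (A1), $I(c,\cdot)$ is a bijection of $\R$ with derivative $-b<0$. Its zero $\phi=\varphi(c)$ is a $C^2$ function on $(0,\infty)^N$, with $\partial_j\varphi=-z_j(\lambda_j+\delta_{j1}p')/b$. We define $J(c):=f(c,\varphi(c))$. Then $\sum_iz_iJ_i=0$, and for $i\ne j$,
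\begin{equation}\label{mij}
m_{ij}:=z_iz_j\,\partial_jJ_i=\frac{b_i(\lambda_j+\delta_{j1}p')}{b}+2p'\delta_{i2}\delta_{j1}>0,
\qquad\text{so that}\qquad \partial_jJ_j=-\sum_{i\ne j}m_{ij}.
\end{equation}

We now set $x:=A/v$ and $y:=(c,x)$, and we change time by $d\tau=dt/v$. The state $y$ belongs to
\[
\K:=\{y\in E:\ c_i>0,\ x\ge0\},\qquad E:=\{(c,x)\in\R^{N+1}:\ c_+-c_-+zx=0\},
\]
and \eqref{PL} becomes
\begin{equation}\label{ODE}
\frac{dy}{d\tau}=F(y):=(J(c),0)-w(y)\,y,\qquad w(y):=W(\Pi(y)).
\end{equation}
The field $F$ is of class $C^2$ on a neighbourhood of $\K$ in $E$. The plane $E_0:=E\cap\{x=0\}$ is invariant and corresponds to infinite volume. We denote the flow by $S_\tau$. Along a solution starting from $y$,
\begin{equation}\label{x}
x(\tau)=x(0)\,e^{-g(\tau,y)},\qquad g(\tau,y):=\int_0^\tau w(S_sy)\,ds.
\end{equation}
By \eqref{mij}, the Jacobian $L:=DF(y)$ acts on $u\in E$ by
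\begin{equation}\label{Jac}
Lu=-\sum_{i\ne j}m_{ij}\,u_j\,r_{ij}-W'\,\Pi(u)\,y-w\,u,\qquad r_{ij}:=\mathbf e_j-z_iz_j\mathbf e_i\in E_0,
\end{equation}
where $i,j$ range over $\{1,\dots,N\}$ and $W'=W'(\Pi(y))$.

\begin{lemma}[Steady states]\label{lem:steady}\hfill\\
For each $\phi\in\R$, the equation $f(c,\phi)=0$ has a unique positive solution $\hat c(\phi)$. It satisfies $z_i\hat c_i'<0$, and $\hat c_1,\hat c_2\to0$ as $\phi\to+\infty$.

For each $x\ge0$, there is a unique $\hat\phi(x)$ such that $\hat y(x):=(\hat c(\hat\phi(x)),x)\in E$. The function $\hat\Pi(x):=\Pi(\hat y(x))$ satisfies $\hat\Pi(x)\ge x$ and
\begin{equation}\label{Piprime}
\hat\Pi'(x)=\frac{(1+z)\,\hat c_-'+(1-z)\,|\hat c_+'|}{\hat c_-'+|\hat c_+'|},
\qquad \operatorname{sign}\bigl(\Pi^e-\hat\Pi(0)\bigr)=\operatorname{sign}\Delta,
\end{equation}
where $\hat c_\pm'$ are evaluated at $\hat\phi(x)$. The steady states of \eqref{PL} correspond to the roots $x>0$ of $\hat\Pi(x)=\Pi^e$.
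\end{lemma}

\begin{proof}
The function $f_1$ is strictly decreasing in $c_1$, positive near $0$ by (A2), and nonpositive at $c_1^ee^{-\phi}$. This defines $\hat c_1\le c_1^ee^{-\phi}$. By (A1), the equation $j_2(\hat c_2,\phi)=2p(\hat c_1)$ has a unique solution $\hat c_2\ge c_2^ee^{-\phi}$, and $\hat c_i=c_i^ee^{-z_i\phi}$ for $i\ge3$. The implicit function theorem gives
\begin{equation}\label{chatprime}
\hat c_1'=-\frac{b_1}{\lambda_1+3p'}<0,\qquad \hat c_2'=\frac{2p'\hat c_1'-b_2}{\lambda_2}<0.
\end{equation}
As $\phi\to+\infty$, we have $\hat c_1\to0$, so $j_2(\hat c_2,\phi)$ stays bounded. By (A1), this forces $\hat c_2\to0$.

Since $\hat c_-=\frac12\Pi^ee^{\phi}$ and $\hat c_+\ge c_2^ee^{-\phi}$ is decreasing, $\hat c_--\hat c_+$ is a bijection of $\R$ with positive derivative. Thus $\hat c_--\hat c_+=zx$ defines $\hat\phi(x)$, and differentiation gives the formula for $\hat\Pi'$. At $\phi=0$ we have $\hat c_--\hat c_+=\Delta$, so $\hat\phi(0)$ has the sign of $-\Delta$. As $\hat\Pi(0)=\Pi^ee^{\hat\phi(0)}$, the second part of \eqref{Piprime} follows. Finally, a steady state is characterised by $f=0$, $y\in E$, $x>0$ and $\Pi(y)=\Pi^e$.
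\end{proof}

We abbreviate $\phi^0:=\hat\phi(0)$, $c^0:=\hat c(\phi^0)$ and $\Pi^0:=\hat\Pi(0)$. Note that $J(c^0)=0$.

\subsection{Local stability for any number of ions}\hfill\\
The linearisation will be analysed with the help of the convex cone
\[
\Sigma:=\{s\in\mathbb C:\ \Re s>0,\ \Im s\le0\}.
\]
The quotient of two elements of $\Sigma$ has positive real part. The next lemma, proven in the Appendix, accounts for the coupling through the pump.

\begin{lemma}\label{lem:sector}
Let $\lambda_1,\lambda_2>0$ and $q\ge0$. If $\Re s\ge0$ and $\Im s\ge0$, then
\[
\frac{s+\lambda_2+2q}{(s+\lambda_1+3q)(s+\lambda_2)}\in\Sigma.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $|z|\le1$, \eqref{Piprime} shows that $\hat\Pi$ is strictly increasing. Since $\hat\Pi(x)\to\infty$, the equation $\hat\Pi=\Pi^e$ has exactly one positive root if $\Delta>0$, and none otherwise.

Let $y^*=(c^*,x^*)$ be the steady state. In the original time, the linearisation is $L/v^*$ with $L=DF(y^*)$. Suppose that $L\xi=s\xi$, where $\xi=(\gamma,\chi)$ lies in the complexification of $E$ and $\Re s\ge0$. After conjugation, we may assume $\Im s\ge0$. We must show that $\xi=0$.

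Set $\psi:=D\varphi(c^*)\gamma$ and $\varpi:=W'\,\Pi(\xi)$. Since $w(y^*)=0$, the eigenvalue equation reads
\begin{equation}\label{eig}
(s+\lambda_i+3p'\delta_{i1})\gamma_i-2p'\delta_{i2}\gamma_1=-z_ib_i\psi-c_i^*\varpi,\qquad s\chi=-x^*\varpi.
\end{equation}
Let $G_1$ be the quotient of Lemma \ref{lem:sector} with $q=p'$, and let $G_i:=1/(s+\lambda_i)$ for $i\ge2$. All $G_i$ lie in $\Sigma$. Solving the triangular system \eqref{eig} and summing over the ions of each sign, we get
\[
\gamma_\pm=\mp U_\pm\psi-Q_\pm\varpi,\qquad
U_\pm:=\sum_{z_i=\pm1}b_iG_i\in\Sigma,\qquad Q_\pm:=\sum_{z_i=\pm1}c_i^*G_i\in\Sigma.
\]
On the other hand, the relations $\gamma_+-\gamma_-+z\chi=0$ and $\gamma_++\gamma_-+\chi=\varpi/W'$ give
\[
\gamma_\pm=\frac{\varpi}{2W'}-\frac{1\pm z}{2}\,\chi.
\]

If $s\ne0$, then $\chi=-x^*\varpi/s$, and therefore
\[
\mp U_\pm\psi=H_\pm\varpi,\qquad H_\pm:=Q_\pm+\frac1{2W'}+\frac{(1\pm z)\,x^*}{2s}.
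\]
Since $|z|\le1$ and $1/s\in\overline\Sigma$, we have $H_\pm\in\Sigma$. Eliminating $\psi$ gives $(H_+/U_++H_-/U_-)\varpi=0$, and the bracket has positive real part. Hence $\varpi=\psi=\chi=0$.

If $s=0$, then $\varpi=0$ and $\pm2U_\pm\psi=(1\pm z)\chi$, with $U_\pm>0$. Thus $\bigl((1+z)/U_++(1-z)/U_-\bigr)\chi=0$, and again $\chi=\psi=0$.

In both cases, \eqref{eig} yields $\gamma=0$.
\end{proof}

\subsection{Global convergence for three ions}\hfill\\
From now on $N=3$, so that $\dim E=3$. The following a priori bounds are proven in the Appendix.

\begin{lemma}[Invariant sets]\label{lem:inv}
Every point of $\K$ lies in a compact convex set $\B\subset\K$ which is forward invariant under \eqref{ODE}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix an initial state with $x>0$, and a set $\B$ as in Lemma \ref{lem:inv} which contains it. The solution $y(\tau)$ is global, and the $c_i$ are bounded above and below by positive constants. Let $M$ and $w_0>0$ be upper bounds for $x$ and $w$ on $\B$. In the original time, we then have
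\begin{equation}\label{lower}
\frac{1}{v(0)+w_0t}\le\frac1{v(t)}\le\frac MA.
\end{equation}
The lower bound is not integrable, so $\tau\to\infty$ exactly when $t\to\infty$. (A non-integrable lower bound of this order is used in the same way in \cite{DFT17}, to keep a dissipation effective near a boundary equilibrium.) It therefore suffices to study \eqref{ODE}.

\medskip
\noindent{\bf Step 1} (Contraction of areas)\\
We claim that there are $C_0,\delta>0$ such that, for all $y\in\B$, $\xi,\tilde\xi\in E$ and $\tau\ge0$,
\begin{equation}\label{area}
|DS_\tau(y)\xi\wedge DS_\tau(y)\tilde\xi|\le C_0\,e^{-\delta\tau-2g(\tau,y)}\,|\xi\wedge\tilde\xi|.
\end{equation}

Consider the compact convex polygon
\[
\mathcal P:=\{u=(u_1,u_2,u_3,u_4)\in E:\ u\ge0,\ \Pi(u)=2\},
\]
which spans $E$. Its points satisfy
\begin{equation}\label{half}
u_1+u_2=1-\frac{1+z}{2}\,u_4\le1,\qquad u_3=1-\frac{1-z}2\,u_4\le1.
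\end{equation}
This is where $|z|\le1$ is used. Let $\mathcal U$ consist of the vertices of $\mathcal P$ and of the vector $r_{12}=(-1,1,0,0)$. At least two coordinates vanish at each vertex. Hence every $u\in\mathcal U$ satisfies
\begin{equation}\label{U}
|\Pi(u)|\le2,\qquad \max_{j\le3}|u_j|\le1,\qquad \min_{j\le3}|u_j|=0.
\end{equation}
On linear forms $\eta$ on $E$, we define the norm
\begin{equation}\label{norm}
\|\eta\|:=\max_{u\in\mathcal U}|\eta(u)|.
\end{equation}
By convexity, $|\eta|\le\|\eta\|$ on $\mathcal P$. The vectors $r_{13}=r_{31}=(1,0,1,0)$ and $r_{23}=r_{32}=(0,1,1,0)$ belong to $\mathcal P$, as does $2y/\Pi(y)$ for $y\in\K$. Also, $r_{21}=-r_{12}$. Therefore
\begin{equation}\label{eta}
|\eta(r_{ij})|\le\|\eta\|,\qquad|\eta(y)|\le\tfrac12\Pi(y)\,\|\eta\|\quad\text{for }y\in\K.
\end{equation}

Now let $\eta_\tau(u):=\det(DS_\tau(y)\xi,DS_\tau(y)\tilde\xi,u)$, the determinant being taken in an orthonormal basis of $E$. The Euclidean norm of $\eta_\tau$ is the left hand side of \eqref{area}. The variational equation gives $\frac{d}{d\tau}\eta_\tau(u)=(\operatorname{tr}L)\,\eta_\tau(u)-\eta_\tau(Lu)$, with $L=DF(S_\tau y)$. By \eqref{Jac},
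\[
\operatorname{tr}L=-\Theta-3w,\qquad\Theta:=\sum_{i\ne j}m_{ij}+W'\,\Pi(S_\tau y).
\]
Consequently,
\[
\frac{d}{d\tau}\eta_\tau(u)+(\Theta+2w)\,\eta_\tau(u)=\sum_{i\ne j}m_{ij}\,u_j\,\eta_\tau(r_{ij})+W'\,\Pi(u)\,\eta_\tau(S_\tau y).
\]
Set $\delta:=\min_{\B}\min_{i\ne j}m_{ij}>0$. For $u\in\mathcal U$, \eqref{U} and \eqref{eta} bound the modulus of the right hand side by $(\Theta-\delta)\|\eta_\tau\|$. Hence $\tilde\eta_\tau:=\eta_\tau\exp\int_0^\tau(\Theta+2w)$ satisfies $\|\frac{d}{d\tau}\tilde\eta_\tau\|\le(\Theta-\delta)\|\tilde\eta_\tau\|$. Gronwall's lemma gives $\|\eta_\tau\|\le e^{-\delta\tau-2g}\|\eta_0\|$, and \eqref{area} follows by equivalence of norms.

\medskip
\noindent{\bf Step 2} (A Lyapunov functional at finite volume)\\
The set $\B^+:=\B\cap\{x>0\}$ is convex and forward invariant. We construct a continuous function $V:\B^+\to\R$ such that
\begin{equation}\label{Lyap}
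\frac{d}{d\tau}V(S_\tau y)=-|F(S_\tau y)|^2.
\end{equation}

Consider the $1$-form $\alpha:=\langle F,\cdot\rangle$. Its differential is bounded on $\B$. By \eqref{x}, we have $e^{-g(\tau,y)}\le M/x$ for $y=(c,x)\in\B^+$. Thus \eqref{area} implies
\begin{equation}\label{pull}
\bigl|(S_\tau^*d\alpha)_y(\xi,\tilde\xi)\bigr|\le Cx^{-2}e^{-\delta\tau}|\xi|\,|\tilde\xi|.
\end{equation}
It follows that the $1$-forms
\[
(\beta_T)_y(\xi):=\int_0^T(S_\tau^*d\alpha)_y(F(y),\xi)\,d\tau
\]
converge as $T\to\infty$, locally uniformly on $\B^+$, to a continuous $1$-form $\beta$. By antisymmetry, $\beta(F)=0$. Cartan's formula gives
\[
S_T^*\alpha=\alpha+\beta_T+d\int_0^T|F|^2\circ S_\tau\,d\tau.
\]
For any triangle $\mathcal T\subset\B^+$, Stokes' theorem and \eqref{pull} now yield
\[
\int_{\partial\mathcal T}(\alpha+\beta)=\lim_{T\to\infty}\int_{\partial\mathcal T}S_T^*\alpha=\lim_{T\to\infty}\int_{\mathcal T}S_T^*d\alpha=0.
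\]
Fix $y_0\in\B^+$ and define $V(y):=-\int_{[y_0,y]}(\alpha+\beta)$. Then $V(\tilde y)-V(y)=-\int_{[y,\tilde y]}(\alpha+\beta)$ for all $y,\tilde y\in\B^+$. So $V$ is continuous, and its derivative along solutions is $-(\alpha+\beta)(F)=-|F|^2$. This proves \eqref{Lyap}.

Let $\omega\subset\B$ be the $\omega$-limit set of our solution. It is compact, connected and invariant. Suppose that $\bar y\in\omega\cap\B^+$. The monotone function $V(y(\tau))$ converges to $V(\bar y)$, so $V$ is constant on $\omega\cap\B^+$, which contains the forward orbit of $\bar y$. By \eqref{Lyap}, $F(\bar y)=0$. As the last coordinate of $\bar y$ is positive, this means $w=0$ and $J=0$, so $\bar y$ is a steady state of \eqref{PL}. By Theorem \ref{thm:local}, there is at most one steady state $y^*$. Since $\omega$ is connected, we conclude that
\begin{equation}\label{alt}
\text{either}\quad y(\tau)\to y^*\qquad\text{or}\qquad x(\tau)\to0.
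\end{equation}

\medskip
\noindent{\bf Step 3} (The dynamics at infinite volume)\\
Let $\bar y\in\B\cap E_0$ and $\xi\in E_0$, and choose $\tilde\xi\in E$ with last coordinate $1$. By \eqref{x}, $DS_\tau(\bar y)\xi$ stays in $E_0$, while $DS_\tau(\bar y)\tilde\xi$ has last coordinate $e^{-g(\tau,\bar y)}$. The left hand side of \eqref{area} is therefore at least $e^{-g(\tau,\bar y)}|DS_\tau(\bar y)\xi|$, and we obtain
\begin{equation}\label{bdry}
|DS_\tau(\bar y)\xi|\le Ce^{-\delta\tau-g(\tau,\bar y)}|\xi|.
\end{equation}

Assume now that $x(\tau)\to0$. We claim that $\omega$ contains a zero $y^\sharp=(c^\sharp,0)$ of $F$ such that
\begin{equation}\label{sharp}
\Pi^e\le\Pi(y^\sharp)\le\Pi^0.
\end{equation}
Let $\tau_n$ be a point at which $x$ attains its maximum over $[n,\infty)$. By \eqref{x}, $g(s,y(\tau_n))\ge0$ for all $s\ge0$. Along a subsequence, $y(\tau_n)\to\bar y\in\omega\subset E_0$, and then $g(s,\bar y)\ge0$ for all $s\ge0$. Applying \eqref{bdry} with $\xi=F(\bar y)$ gives $|F(S_s\bar y)|\le Ce^{-\delta s}$. Thus $S_s\bar y$ converges to a zero $y^\sharp\in\omega$ of $F$, and
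\[
w^\sharp:=w(y^\sharp)=\lim_{s\to\infty}g(s,\bar y)/s\ge0.
\]
By (A3), this is the first inequality in \eqref{sharp}.

For the second one, set $\phi:=\varphi(c^\sharp)$, so that $f(c^\sharp,\phi)=w^\sharp c^\sharp\ge0$. Each $f_i$ is strictly decreasing in $c_i$, and $f_2$ is nondecreasing in $c_1$. Hence $c_i^\sharp\le\hat c_i(\phi)$, successively for $i=1,2,3$. Since $c^\sharp_+=c^\sharp_-$, and since $\hat c_+$ decreases while $\hat c_-$ increases,
\[
\Pi(y^\sharp)\le2\min\{\hat c_+(\phi),\hat c_-(\phi)\}\le2\hat c_-(\phi^0)=\Pi^0.
\]

\medskip
\noindent{\bf Step 4} (Conclusion)\\
If $\Delta>0$, then $\Pi^0<\Pi^e$ by \eqref{Piprime}, so \eqref{sharp} is impossible. By \eqref{alt}, every solution converges to $y^*$. Stability and the exponential rate follow from the spectral statement of Theorem \ref{thm:local}. This proves (i).

If $\Delta\le0$, there is no steady state, and \eqref{alt} gives $v=A/x\to\infty$.

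Finally, let $\Delta<0$. If $w^\sharp=0$, then $J(c^\sharp)=0$, so $y^\sharp=\hat y(0)$ and $\Pi^0=\Pi^e$, contrary to \eqref{Piprime}. Hence $w^\sharp>0$. By \eqref{bdry}, the two eigenvalues of $DF(y^\sharp)$ on $E_0$ have negative real part, and the third eigenvalue is $-w^\sharp$. So $y^\sharp$ is asymptotically stable. As it belongs to $\omega$, the solution converges to it, and $dv/dt\to w^\sharp$. We have shown that the connected set $\K\cap\{x>0\}$ is covered by basins of asymptotically stable equilibria. These basins are open and disjoint, so $y^\sharp$ is the same for all solutions. This proves (ii).
\end{proof}

\section{Pump-leak systems with $|z|>1$}\label{sec:large}

We keep $N=3$. Two of the examples use channels with a prescribed linearisation.

\begin{lemma}\label{lem:jet}
Let $c^*>0$ and $\phi^*\in\R$, and let $j^*\ne0$ have the sign of $\log(c^*/c_i^e)+z_i\phi^*$. There is a smooth law $j_i$ satisfying {\rm(A1)} and $j_i(0+,\phi)=-\infty$, such that $j_i(c^*,\phi^*)=j^*$ and $\lambda_i$, $b_i$ take any prescribed positive values at $(c^*,\phi^*)$.
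\end{lemma}

\begin{proof}
Take $j_i(c,\phi):=\vartheta(\log(c/c_i^e))-\vartheta(-z_i\phi)$, where $\vartheta$ is a smooth bijection of $\R$ with $\vartheta'>0$. Then (A1) holds. The points $s_1:=\log(c^*/c_i^e)$ and $s_2:=-z_i\phi^*$ are distinct, and $s_1-s_2$ has the sign of $j^*$. So we can choose $\vartheta$ with $\vartheta(s_1)-\vartheta(s_2)=j^*$, $\vartheta'(s_1)=c^*\lambda_i$ and $\vartheta'(s_2)=b_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In all cases $\Pi^e=2$, and we take $W(\Pi)=\zeta(\Pi-2)$ with $\zeta>0$.

For (i) and (ii), let $z<-1$ and $\sigma:=\frac{z+1}{2(z-1)}\in(0,\frac12)$. We choose
\[
c^e=\Bigl(1-\frac\sigma{16},\ \frac\sigma{16},\ 1\Bigr),\qquad
c^*=\Bigl(1+\frac{3\sigma}4,\ \frac\sigma4,\ \frac12\Bigr),\qquad x^*=\frac1{1-z},\qquad\phi^*=-\log2.
\]
Then $y^*=(c^*,x^*)\in E$, $\Pi(y^*)=2$ and $c_3^*=c_3^ee^{\phi^*}$. Moreover,
\[
c_1^ee^{-\phi^*}-c_1^*=1-\frac{7\sigma}8>\frac9{16},\qquad c_2^*-c_2^ee^{-\phi^*}=\frac\sigma8>0.
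\]
These signs allow us to make $y^*$ a steady state, by arranging
\begin{equation}\label{values}
p(c_1^*)=1,\qquad j_1(c_1^*,\phi^*)=-3,\qquad j_2(c_2^*,\phi^*)=2.
\end{equation}
Since $\hat c_-'(\phi^*)=\frac12$, formula \eqref{Piprime} shows that
\begin{equation}\label{signPi}
\operatorname{sign}\hat\Pi'(x^*)=\operatorname{sign}\bigl(|\hat c_+'(\phi^*)|-\sigma\bigr).
\end{equation}

\medskip
\noindent{\bf Case (i).} For cations, \eqref{GHK} reads $j_i=P_iB(-\phi)(c_i-c_i^ee^{-\phi})$. We fix $P_1$ and $P_2$ by \eqref{values}, take any $P_3>0$, and choose the Hill pump $p(c)=2c^n/((c_1^*)^n+c^n)$. Then
\[
\kappa:=\frac{2P_1}{3P_2}=\frac{\sigma/8}{1-7\sigma/8}<\frac{2\sigma}9.
\]
In particular $\kappa<1$, so $\Delta>0$. Along $\hat c$ we have $2j_1+3j_2=0$, which gives
\[
\hat c_+=(c_2^e+\kappa c_1^e)\,e^{-\phi}+(1-\kappa)\,\hat c_1.
\]
Using \eqref{chatprime} and $p'(c_1^*)=n/(2c_1^*)$, we obtain
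\[
|\hat c_+'(\phi^*)|\le\frac\sigma8+\frac{4\sigma}9+\frac{b_1}{\lambda_1+3n/(2c_1^*)}<\sigma
\]
for large $n$. By \eqref{signPi}, $\hat\Pi'(x^*)<0$. Since $\hat\Pi(0)<2=\hat\Pi(x^*)$ and $\hat\Pi(x)\to\infty$, the equation $\hat\Pi=2$ has further roots in $(0,x^*)$ and in $(x^*,\infty)$.

\medskip
\noindent{\bf Case (ii).} Let $p\equiv1$, and let $j_3$ be given by \eqref{Ohm} with $g_3=\frac12$. By Lemma \ref{lem:jet}, we can arrange \eqref{values} together with
\[
\lambda_1=\lambda_3=1,\qquad b_3=\tfrac12,\qquad b_1=b_2=\lambda_2=\eps
\]
at the steady state, where $\eps>0$ is small. Then $|\hat c_+'(\phi^*)|=1+\eps$, so $\hat\Pi'(x^*)>0$ by \eqref{signPi}.

We use $\zeta$ as a bifurcation parameter. By \eqref{Jac}, the Jacobian at $y^*$ is $Lu=L_0u-\zeta\,\Pi(u)\,y^*$, where $L_0u=-\sum_{i\ne j}m_{ij}u_jr_{ij}$ and $m_{ij}=b_i\lambda_j/b$. The map $L_0$ sends $E$ into $E_0$. Its restriction to $E_0$ has trace $-T$ and determinant $D$, with
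\[
T=\sum_{i\ne j}m_{ij}>0,\qquad D=\frac{b_1\lambda_2\lambda_3+b_2\lambda_1\lambda_3+b_3\lambda_1\lambda_2}{b}>0.
\]
Write the characteristic polynomial of $L$ as $s^3+a_1s^2+a_2s+a_3$. From $a_1=-\operatorname{tr}L$ and $2a_2=(\operatorname{tr}L)^2-\operatorname{tr}L^2$, we get
\[
a_1=T+2\zeta,\qquad a_2=D+2\zeta\Gamma,
\]
where
\[
\Gamma:=T+\tfrac12\Pi(L_0y^*)=m_{12}+m_{21}+m_{31}(1-c_1^*)+m_{32}(1-c_2^*)+(m_{13}+m_{23})(1-c_3^*).
\]
As $\eps\to0$, $m_{31}\to1$ and all other $m_{ij}$ tend to $0$. Hence $\Gamma\to-3\sigma/4$, and we fix $\eps$ such that $\Gamma<0$.

To compute $a_3$, note that $L_0\hat y'(x^*)=0$, so that $L\hat y'(x^*)=-\zeta\hat\Pi'(x^*)y^*$. For a basis $u,\tilde u$ of $E_0$, it follows that
\[
\det(L\hat y',Lu,L\tilde u)=-\zeta\hat\Pi'\det(y^*,L_0u,L_0\tilde u)=-\zeta\hat\Pi'Dx^*\det(\hat y',u,\tilde u).
\]
Thus $a_3=\zeta Dx^*\hat\Pi'(x^*)>0$.

The function $\zeta\mapsto a_1a_2-a_3$ is a quadratic polynomial, with value $TD>0$ at $0$ and leading coefficient $4\Gamma<0$. It therefore has a simple root $\zeta_0>0$. At $\zeta_0$ we have $a_2=a_3/a_1>0$, and the eigenvalues are $-a_1$ and $\pm i\sqrt{a_2}$. For $\zeta$ near $\zeta_0$, write the eigenvalues as $s_0$ and $\mu\pm i\nu$. Then
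\[
a_1a_2-a_3=-2\mu\bigl((\mu+s_0)^2+\nu^2\bigr),
\]
so $\mu'(\zeta_0)\ne0$. A simple pair of eigenvalues thus crosses the imaginary axis transversally, while the remaining eigenvalue is negative. By Hopf's theorem \cite{MM76}, \eqref{ODE} has nonconstant periodic orbits near $y^*$ for some values of $\zeta$ near $\zeta_0$. On these orbits $x>0$, so they give periodic solutions of \eqref{PL}.

\medskip
\noindent{\bf Case (iii).} For $z>1$, we choose
\[
c^e=\Bigl(\frac78,\ \frac18,\ 1\Bigr),\qquad c^*=\Bigl(\frac14,\ \frac14,\ 1+\frac{z-1}{2(z+1)}\Bigr),\qquad x^*=\frac1{z+1},\qquad\phi^*=\log c_3^*.
\]
Again $y^*\in E$ and $\Pi(y^*)=2$. Since $\frac23<e^{-\phi^*}<1$, we have $c_1^*<c_1^ee^{-\phi^*}$ and $c_2^*>c_2^ee^{-\phi^*}$. Take $p\equiv1$ and $j_3$ as in \eqref{Ohm}. Lemma \ref{lem:jet} realises \eqref{values} with $b_1/\lambda_1$ as large as we wish. Then $\hat\Pi'(x^*)<0$ by \eqref{Piprime} and \eqref{chatprime}, and $\hat\Pi=2$ has a second root in $(x^*,\infty)$.
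\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:sector}]
Set $k:=\lambda_1+3q$, $\ell:=\lambda_2$ and $a:=\lambda_2+2q$, so that $\ell\le a<k+\ell$. The reciprocal of the given quotient is
\[
h(s)=s+(k+\ell-a)+\frac{\varrho}{s+a},\qquad\varrho:=(a-k)(a-\ell)\le a^2.
\]
Since $|s+a|\ge a$, we have $\Im h=(1-\varrho/|s+a|^2)\Im s\ge0$. If $\varrho\ge0$, then $\Re h\ge k+\ell-a>0$. If $\varrho<0$, then $\Re h\ge k+\ell-a+\varrho/a=k\ell/a>0$. Hence $1/h\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
We first prove upper bounds. Consider the convex function
\[
R(y):=|c-c^0|_1+x,\qquad\text{which satisfies}\qquad R-\Pi^0\le\Pi\le R+\Pi^0\quad\text{on }\K.
\]
Since $J(c^0)=0$, we can write $J(c)=\bar J(c-c^0)$, where $\bar J$ is the mean of $DJ$ over the segment $[c^0,c]$. By \eqref{mij}, $\bar J_{jj}=-\sum_{i\ne j}|\bar J_{ij}|$. So for small $h>0$, the matrix $(1-hw)\mathrm{Id}+h\bar J$ has norm $1-hw$ on $\ell^1$. Writing $dc/d\tau=(\bar J-w)(c-c^0)-wc^0$, we find for the upper Dini derivative
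\[
D^+R\le-w\,(R-\Pi^0)\qquad\text{whenever }w\ge0.
\]
If $R>\Pi^0+\Pi^e$, then $\Pi>\Pi^e$, so $w>0$ and $D^+R<0$. Fix $\rho>\Pi^0+\Pi^e$ larger than the value of $R$ at the given point. The inequalities $R\le\rho$ and $x\ge0$ persist as long as the solution exists. They imply $c_i\le M:=\rho+\Pi^0$ and $w\le w_0:=W(M)$, where $w_0>0$.

For the lower bounds, we claim that there are arbitrarily small $\eps_1,\eps_2,\eps_3>0$ such that
\begin{equation}\label{sub}
J_i(\eps_1,\eps_2,M)>w_0\eps_i\quad(i=1,2),\qquad J_3(M,M,\eps_3)>w_0\eps_3.
\end{equation}

Let $\phi_+$ be large. As in Lemma \ref{lem:steady}, we can solve successively $f_1=w_0\eps_1$ and $f_2=w_0\eps_2$ at $c_1=\eps_1$, $c_2=\eps_2$, $\phi=\phi_+$. The solutions satisfy $\eps_i<\hat c_i(\phi_+)$, so they tend to $0$ as $\phi_+\to\infty$. Moreover,
\[
I\bigl((\eps_1,\eps_2,M),\phi_+\bigr)=w_0(\eps_1+\eps_2)+j_3(M,\phi_+)<0
\]
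for large $\phi_+$, by (A1). Hence $\varphi(\eps_1,\eps_2,M)<\phi_+$. As $f_1$ and $f_2$ are strictly decreasing in $\phi$, the first two inequalities in \eqref{sub} follow.

Next, choose $\phi_-$ such that $f_1+f_2\ge1$ for $c_1=c_2=M$ and all $\phi\le\phi_-$. For all small $\eps_3$, we have $w_0\eps_3<\min\{1,-j_3(\eps_3,\phi_-)\}$. If $\varphi(M,M,\eps_3)\ge\phi_-$, then $J_3\ge-j_3(\eps_3,\phi_-)$ at this point. Otherwise, $J_3=J_1+J_2\ge1$. This proves \eqref{sub}.

We take the $\eps_i$ smaller than the concentrations at the given point, and set
\[
\B:=\{y\in\K:\ R(y)\le\rho,\ c_i\ge\eps_i\text{ for }i=1,2,3\}.
\]
This set is compact and convex. By \eqref{mij}, $J_1$ increases with $c_2$ and $J_2$ increases with $c_1$. Both decrease with $c_3$, and $J_3$ decreases with $c_1$ and $c_2$. So \eqref{sub} gives $dc_i/d\tau=J_i-wc_i>0$ at every point of $\B$ where $c_i=\eps_i$. Hence $\B$ is forward invariant.
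\end{proof}

\begin{thebibliography}{99}

\bibitem{AK24} Z. Aminzare, A.R. Kay, \emph{Mathematical modeling of intracellular osmolarity and cell volume stabilization: The Donnan effect and ion transport}, J. Gen. Physiol. 156 (2024), e202413554.

\bibitem{AAS22} D. Angeli, M.A. Al-Radhawi, E.D. Sontag, \emph{A robust Lyapunov criterion for nonoscillatory behaviors in biological interaction networks}, IEEE Trans. Automat. Control 67 (2022), 3305--3320.

\bibitem{Arm03} C.M. Armstrong, \emph{The Na/K pump, Cl ion, and osmotic stabilization of cells}, Proc. Natl. Acad. Sci. USA 100 (2003), 6257--6262.

\bibitem{DFT17} L. Desvillettes, K. Fellner, B.Q. Tang, \emph{Trend to equilibrium for reaction-diffusion systems arising from complex balanced chemical reaction networks}, SIAM J. Math. Anal. 49 (2017), 2666--2709.

\bibitem{Dus18} K.M. D\"usterwald et al., \emph{Biophysical models reveal the relative importance of transporter proteins and impermeant anions in chloride homeostasis}, eLife 7 (2018), e39575.

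\bibitem{Gol43} D.E. Goldman, \emph{Potential, impedance, and rectification in membranes}, J. Gen. Physiol. 27 (1943), 37--60.

\bibitem{HK49} A.L. Hodgkin, B. Katz, \emph{The effect of sodium ions on the electrical activity of the giant axon of the squid}, J. Physiol. 108 (1949), 37--77.

\bibitem{Jak80} E. Jakobsson, \emph{Interactions of cell volume, membrane potential, and membrane transport parameters}, Am. J. Physiol. 238 (1980), C196--C206.

\bibitem{KB19} A.R. Kay, M.P. Blaustein, \emph{Evolution of our understanding of cell volume regulation by the pump-leak mechanism}, J. Gen. Physiol. 151 (2019), 407--416.

\bibitem{KS09} J. Keener, J. Sneyd, \emph{Mathematical Physiology I: Cellular Physiology}, 2nd ed., Springer, 2009.

\bibitem{LM95} M.Y. Li, J.S. Muldowney, \emph{On R.A. Smith's autonomous convergence theorem}, Rocky Mountain J. Math. 25 (1995), 365--379.

\bibitem{LM96} M.Y. Li, J.S. Muldowney, \emph{A geometric approach to global-stability problems}, SIAM J. Math. Anal. 27 (1996), 1070--1083.

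\bibitem{MKO78} H. Maeda, S. Kodama, Y. Ohta, \emph{Asymptotic behavior of nonlinear compartmental systems: nonoscillation and stability}, IEEE Trans. Circuits Syst. 25 (1978), 372--378.

\bibitem{MM76} J.E. Marsden, M. McCracken, \emph{The Hopf Bifurcation and Its Applications}, Springer, 1976.

\bibitem{Mor12} Y. Mori, \emph{Mathematical properties of pump-leak models of cell volume control and electrolyte balance}, J. Math. Biol. 65 (2012), 875--918; arXiv:1104.4097.

\bibitem{ODGM25} V. Ouellet, N. Doyon, A.G. Godin, P. Marquet, \emph{Mathematical properties of pump-leak-cotransport models}, J. Math. Biol. 90 (2025).

\bibitem{Smi86} R.A. Smith, \emph{Some applications of Hausdorff dimension inequalities for ordinary differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 104 (1986), 235--259.

\bibitem{TKA26} K. Tarrant, A.R. Kay, Z. Aminzare, \emph{Stability and robustness of a generalized pump-leak model for epithelial cell and lumen volume regulation}, arXiv:2601.08975.

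\bibitem{TH60} D.C. Tosteson, J.F. Hoffman, \emph{Regulation of cell volume by active cation transport in high and low potassium sheep red cells}, J. Gen. Physiol. 44 (1960), 169--194.

\end{thebibliography}

\end{document}
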